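# The Complexity of Wasserstein Linear Regression: A Lattice Barrier and a Quasi-Polynomial Algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wasserstein least squares regresses distribution-valued responses on $p$ covariates by fitting a law for a random coefficient vector. It needs only polynomially many observations, but no efficient algorithm for it is known. For scalar responses, we show that the computational complexity of the model depends sharply on the design. With Gaussian covariates and an intercept, no estimator of any kind attains error $\varepsilon$ in time $\mathrm{poly}(p,1/\varepsilon)$, unless worst-case lattice problems have efficient quantum algorithms. In particular, no particle method has a polynomial convergence guarantee. Under a subexponential hardness assumption, time $\exp(\varepsilon^{-\Omega(1)})$ is necessary. With Student covariates, or with Gaussian covariates and no intercept, we give an algorithm that runs in time $\mathrm{poly}(p)\exp(\mathrm{polylog}(1/\varepsilon))$. It works for every bounded coefficient law and for unknown monotone template deformations.

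## 1. Introduction

When Gauss fitted the orbit of Pallas in 1810, he gave least squares something its definition lacks: a systematic procedure, now called elimination, for carrying it out. Linear regression has since come with three guarantees:

1. its coefficients can be interpreted;
2. it needs a number of observations polynomial in the number of covariates;
3. it can be computed in polynomial time.

Martínez León and Niles-Weed (2026) established the first two for responses that are probability distributions. In their model the coefficient vector $\beta$ is random, with unknown law $Q$. The response at $x$ is a randomly deformed copy of $Q_x:=\mathrm{Law}(\beta^\top x)$. Given empirical responses $\widehat\nu_i$, their *Wasserstein least squares* estimator minimizes
$$\widehat G(Q')=\frac1n\sum_{i=1}^nW_2^2(\widehat\nu_i,Q'_{x_i}).\tag{1}$$
They prove polynomial rates of estimation, propose a particle gradient method, and pose its convergence as an important open problem. The exact algorithms they discuss have running times whose exponents grow with $p$.

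This paper concerns the third guarantee. We work with scalar responses, the setting of their particle method and of their data analysis, and we allow any algorithm whatsoever.

### 1.1. Our results and approach

For unrestricted laws $Q$ on the unit ball, we prove the following.

| Design | Time to predict $Q_x$ within $\varepsilon$ |
|---|---|
| Intercept and Gaussian covariates | Superpolynomial, or $\exp(\varepsilon^{-\Omega(1)})$, depending on the hardness assumption |
| Intercept and Student covariates | At most $\mathrm{poly}(p)\exp(\mathrm{polylog}(1/\varepsilon))$ |
| Gaussian covariates, no intercept | At most $p^3\exp(\mathrm{polylog}(1/\varepsilon))$, with sample size linear in $p$ |

#### 1.1.1. Hardness

The lower bound holds on well-specified random data, even without deformations. A rapidly oscillating intercept density turns a tiny slope into the phase of an oscillation in $Q_x$, and predicting that phase is a lattice problem.

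The difficulty is that $Q$ must be nonnegative. The mass that carries the oscillation would ordinarily reveal the slope through low-order moments. We cancel those moments by using the fact that, in high dimension, Gaussian noise in the intercept is nearly interchangeable with isotropic noise in the slopes.

#### 1.1.2. Algorithms

Deformations leave the *quantile* function of $Q_x$ unbiased, whereas it is the *distribution* function that is linear in $Q$. Moment methods therefore do not apply directly. We combine three observations.

First, the integrals of these two functions are Legendre conjugates. This yields an oracle inequality for fitting a linear model to one from noisy observations of the other (Proposition 5).

Second, positivity of $Q$ prevents the fine-scale features of $Q_x$ from being stronger than its coarser features (Lemma 7). A fit at one resolution is therefore accurate enough to locate at least one cluster of $Q$ at the next.

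Third, monotone deformations preserve the expected distance between two responses. This reveals the differences between clusters (Lemma 10), so locating one cluster locates them all.

### 1.2. Related work

Altschuler and Boix-Adserà (2022) proved that Wasserstein barycenters, a special case of (1), are NP-hard. Their instances are worst-case and their responses are high-dimensional. Our lower bound concerns univariate responses drawn from the model. It rests on Bruna, Regev, Song and Tang (2021), whose result Song, Zadik and Bruna (2021) applied to periodic regression functions.

Without deformations, the model is the random coefficient model of Beran and Hall (1992). The tails of the design are known to affect its *statistical* difficulty (Hoderlein, Klemelä and Mammen, 2010; Holzmann and Meister, 2020). Lim, Ye and Han (2025) study a sliced Wasserstein estimator, with an algorithm that finds local minimizers.

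The closest algorithms concern finite mixtures of linear regressions with Gaussian covariates. After work of Chen, Li and Song (2020) and Diakonikolas and Kane (2020, 2025), such mixtures can now be learned in polynomial time (Cao, Qi and Wang, 2026). So can positive sums of ReLUs (Diakonikolas, Diakonikolas, Wang and Zarifis, 2026; Zheng, 2026). These algorithms are faster than ours on their own classes, but they rely on unbiased moment statistics, which unknown deformations destroy. From this literature we borrow coarse-to-fine candidate lists and the contraction of Hermite tensors. Our dimension reduction follows Diakonikolas, Kane, Kontonis and Zarifis (2020) and uses the phenomenon of Diaconis and Freedman (1984).

Proposition 5 combines multicalibration (Hébert-Johnson et al., 2018), multigroup learning (Tosh and Hsu, 2022), and Newman's (1964) rational approximation. Denominators are cleared as in Beigel, Reingold and Spielman (1995). Its aim resembles that of disagreement-based regression (Amortila, Cao and Krishnamurthy, 2024). Lemma 7 adapts the Hardy–Littlewood majorant argument for even exponents.

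## 2. Prediction under the template deformation model

Let $Q$ be a probability measure on the Euclidean unit ball. For each of $n$ *units* we observe a covariate vector $x_i$ and responses
$$Y_{ij}=T_i(\beta_{ij}^\top x_i),\qquad j=1,\dots,m.\tag{WLR}$$
The pairs $(x_i,T_i)$ are i.i.d., and the $\beta_{ij}\sim Q$ are i.i.d. and independent of these pairs. We assume that for all $y\in\mathbb R$:

- **D1.** $T$ is nondecreasing and $\mathbb E[T(y)\mid x]=y$.
- **D2.** $\mathbb E[T(y)^2\mid x]\le K(1+x_{(1)}^2+y^2)$, where $x_{(1)}$ is the first coordinate of $x$.

Both follow from conditions C1–C3 of Martínez León and Niles-Weed. The term $x_{(1)}^2$ is included so that D2 survives a rescaling in Corollary 11.

A *predictor* maps $x$ to a finitely supported probability measure $\widehat\mu_x$. Its error is measured at a fresh covariate vector. We write $\|\cdot\|_r$ for the $L^r$ norm in $x$, and $q_\nu$ for the quantile function of $\nu$. Constants $c,C$ may depend on $K$. Upper bounds count real arithmetic operations, Gaussian draws, and evaluations of fixed univariate functions. Consequences for lattices refer to ordinary finite-precision algorithms.

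**Lemma 1.** *Let $x=(1,z)$ with $z\sim N(0,\mathrm{Id}_p)$. For any data-dependent law $\widehat Q$, let $\widehat\mu_x$ be $\widehat Q_x$ clipped to $[-A,A]$. Then*
$$\mathbb E_xW_1(\widehat\mu_x,Q_x)\le\frac1n\sum_iW_1(\widehat Q_{x_i},Q_{x_i})+\xi,$$
*where $\xi\ge0$ and $\mathbb E\xi\le C(A\sqrt{p/n}+1/A)$.*

Together with the in-sample bound of Martínez León and Niles-Weed, this shows that under their conditions $\mathrm{poly}(p,1/\varepsilon)$ observations suffice for $W_1$ error $\varepsilon$. The obstruction in the next section is therefore computational.

## 3. Hardness of Wasserstein least squares

The problem $\mathrm{CLWE}(p,\tau)$ is to distinguish two sources of i.i.d. pairs $(z,\alpha)\in\mathbb R^p\times\mathbb R/2\pi\mathbb Z$, with $z\sim N(0,\mathrm{Id}_p)$.

- Under the null, $\alpha$ is uniform and independent of $z$.
- Under the alternative, $\alpha=\theta^\top z+N(0,\tau^2)$, where $\theta$ is drawn once, uniformly from the sphere of radius $\sqrt{8\pi p}$.

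The main theorem of Bruna et al. (2021), with their parameter $\gamma=2\sqrt p$, gives the following. If $1/\tau$ is polynomially bounded and $\mathrm{CLWE}(p,\tau)$ has a polynomial-time distinguisher, then the worst-case lattice problems GapSVP and SIVP have polynomial-time quantum algorithms with polynomial approximation factors. By the *lattice assumption* we mean that they do not. By the *subexponential assumption* we mean that, for some $a\in(0,1)$ and all large $p$, $\mathrm{CLWE}(p,e^{-p^a})$ cannot be solved with constant advantage in time $e^{p^a}$.

**Theorem 2.** *Let $p$ be large, $x=(1,z)$ with $z\sim N(0,\mathrm{Id}_p)$, and $T_i=\mathrm{id}$. Suppose that an estimator achieves*
$$\mathbb E_xW_1(\widehat\mu_x,Q_x)\le p^{-6}$$
*with probability at least $2/3$, for every $Q$ on the unit ball. Suppose that fitting it and evaluating it once takes time $\mathsf T\le e^{cp}$. Then for every $\tau\le1/(p\mathsf T)$, $\mathrm{CLWE}(p,\tau)$ can be solved with advantage $1/2$ in time $\mathrm{poly}(p,\mathsf T)$.*

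**Corollary 3.** *For this design, the following hold.*

1. *Under the lattice assumption, no estimator attains $W_1$ error $\varepsilon$ in time $\mathrm{poly}(p,1/\varepsilon)$.*
2. *Under the subexponential assumption, error $\varepsilon$ requires time $\exp(\varepsilon^{-c})$ for small $\varepsilon$ and all $p\ge\varepsilon^{-1/6}$.*
3. *Under the lattice assumption, no algorithm running in time $\mathrm{poly}(n,m,p,1/\delta)$ returns, with probability $0.9$ for every $Q$, a cloud of particles that minimizes (1) within $\delta$.*

Part 3 rules out a polynomial guarantee for the particle method, however it is initialized, perturbed or restarted. It does not concern convergence for fixed $p$.

**Remark.** The exponential form of the bound is correct. Each map $z\mapsto q_{Q_{(1,z)}}(u)$ is $1$-Lipschitz, so its Hermite truncation at degree $\varepsilon^{-2}$ has $L^2$ error at most $\varepsilon$. Polynomial regression of the quantiles therefore succeeds in time $(p/\varepsilon)^{O(\varepsilon^{-2})}$.

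## 4. A quasi-polynomial algorithm

**Theorem 4.** *Let $x\sim N(0,\mathrm{Id}_p)$, assume D1–D2, and let $\varepsilon\le1/4$. Put $\Xi=\exp(C\log^C(1/\varepsilon))$. There is an algorithm that uses $p\,\Xi$ units, $\lceil\varepsilon^{-C}\rceil$ responses per unit, and $p^3\,\Xi$ operations. For every $Q$ on the unit ball, with probability at least $0.9$, it returns a predictor satisfying*
$$\mathbb E_xW_2^2(\widehat\mu_x,Q_x)\le\varepsilon^2.$$
*The predictor can be evaluated in $p\,\Xi$ operations.*

**Remark.** Linear dependence of the sample size on $p$ is unavoidable, since the model contains ordinary linear regression. The constant $C$ is large, and the algorithm is not intended for practice. It predicts the laws $Q_x$ without returning a coefficient law. We do not settle whether polynomial dependence on $1/\varepsilon$ is possible.

### 4.1. Regression via Legendre duality

For a measure $\nu$ on the line, let $U_\nu(t)=\int(t-y)_+\,d\nu(y)$. Given a random pair $(x,\nu)$, let $\bar\nu_x$ be the conditional Fréchet mean, whose quantile function is $\mathbb E[q_\nu\mid x]$. Write $\bar U_t(x)=U_{\bar\nu_x}(t)$. The next result holds for every design.

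**Proposition 5.** *Let $I$ be a sufficiently large integer and let $s\ge I^9$ be even. Suppose that $\nu$ is supported on $m$ points of $[-1,1]$. Let $\phi_1,\dots,\phi_N$, $N\ge2$, be known functions of $x$ with values in $[-1,1]$. Suppose that for every $|t|\le3$ there is a function $V_t=\sum_kc_k\phi_k$, with $\sum_k|c_k|\le N$, such that*
$$\|V_t-\bar U_t\|_s\le\mathcal E,\qquad\|V_t\|_{s^2}\le5.$$
*Then for any $|t|\le1$ one can compute, with probability $1-\delta$, a function $\widehat U$ with*
$$\|\widehat U-\bar U_t\|_s\le C(\mathcal E+2^{-I}).$$
*The number of samples, operations and feature evaluations is polynomial in $N^{s^2}$, $m$ and $1/\delta$. The value of $\mathcal E$ need not be known.*

### 4.2. Frequency bands and heavy points

Let $L$ be an even integer of size $C_1\log(1/\varepsilon)$, with $C_1$ large. Set
$$s=2(7L)^9,\quad\eta=e^{-s^3},\quad R=s^2,\quad\Theta=2^{4L},\quad m=2^{16L}.$$
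From now on, *quasi-polynomial* means $\exp(L^{O(1)})$. Each subroutine uses fresh data and is run with failure probability small enough for a union bound over its quasi-polynomially many calls.

From each unit we form $\Gamma=|Y_1-Y_2|$ and the empirical measure $\nu$ of the responses clipped to $[-\Theta,\Theta]$. Let $P$ be the law of $\beta-\beta'$ for independent draws from $Q$, and put
$$g(x)=\int|\gamma^\top x|\,dP(\gamma),\qquad U_t(x)=U_{Q_x}(t).$$
Since $|T(y)-T(y')|=\mathrm{sign}(y-y')(T(y)-T(y'))$, condition D1 gives
$$\mathbb E[\Gamma\mid x]=g(x).\tag{2}$$

**Lemma 6 (dimension reduction).** *Within the resources of Theorem 4, one can find an orthogonal projection $\Pi$ of quasi-polynomial rank with the following property. Let $x'$ consist of the coordinates of $\Pi x$ and quasi-polynomially many fresh standard Gaussians. There is a law $Q'$ on the unit ball such that*
$$\mathbb EW_1(Q_x,Q'_{x'})\le\eta^8,\qquad\|\mathbb E[\Gamma\mid x']-g\|_1\le\eta^3,\qquad\sup_t\|\bar U_t-U_t\|_s\le2^{-3L}.\tag{3}$$
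*Here $g$ and $U_t$ are computed from $Q'$, and $\bar U_t$ from the pair $(x',\nu)$.*

We pass to this reduced problem, drop the primes on $x$ and $Q$, and call its dimension $p'$.

Fix a smooth even $\chi\ge0$, supported in $\{1/2\le|\xi|\le2\}$, with $\sum_{j\in\mathbb Z}\chi(2^{-j}\xi)=1$ for $\xi\ne0$. Let $\psi$ have Fourier transform $\widehat\psi(\xi)=\chi(\xi)/\xi^2$. The identity $\pi|y|=\int(1-\cos\xi y)\xi^{-2}d\xi$ gives
$$y_+=\rho(y)-\sum_{j\ge1}2^{-j}\psi(2^jy),$$
where $\rho''$ is a Schwartz function with spectrum in $[-2,2]$. Hence
$$U_t(x)=\int\rho(t-\beta^\top x)\,dQ-\sum_{j\ge1}2^{-j}f_j(x,t),\qquad f_j(x,t)=\int\psi\big(2^j(t-\beta^\top x)\big)\,dQ.\tag{4}$$
Put $\delta_j=\sup_{i\ge j}\sup_t\|f_i(\cdot,t)\|_s$. Let $\mathcal T$ be the grid of mesh $2^{-3L}$ in $[-2^L,2^L]$.

**Lemma 7 (monotonicity).** *For $j\le L$, we have $\delta_j\le C\max_{t\in\mathcal T}\|f_j(\cdot,t)\|_s+2^{-L}$.*

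Call a point $\beta$ of the unit ball *$j$-heavy* if $Q(B(\beta,R2^{-j}))\ge\eta$. A *$j$-cover* is a finite subset of the unit ball containing a point within $R^32^{-j}$ of every $j$-heavy point.

The *features* of sets $S_1,\dots,S_j$ are the functions
$$x^\alpha\cos(l\,b^\top x),\quad x^\alpha\sin(l\,b^\top x),\qquad|\alpha|\le R^{10},\quad b\in S_1\cup\dots\cup S_j,\quad l\in\mathbb Z,\ |l|\le2^{j+1}R.$$
We set them to zero where $\max_k|x_{(k)}|>p'R$ and rescale them to take values in $[-1,1]$.

**Lemma 8 (approximation).** *Suppose that $S_i$ is a nonempty $i$-cover for every $i\le j$. For each $|t|\le3\Theta$, some combination $V_t$ of the features, with quasi-polynomial coefficients, satisfies*
$$\|V_t-U_t\|_s\le2^{1-j}R^{-1}\delta_{j+1}+2^{-3L},\qquad\|V_t\|_{s^2}\le5\Theta.$$

**Lemma 9 (refinement).** *Suppose that we can sample pairs $(x,Z)$ with $Z$ real and $\|\mathbb E[Z^2\mid x]\|_2\le1$. Given $\theta_0$, one can compute in quasi-polynomial time a list containing a point within $R$ of every $\theta$ that satisfies*
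$$|\theta-\theta_0|\le R^4,\qquad|\mathbb E Ze^{i\theta^\top x}|\ge\eta^4.$$
*The bound on the length of the list depends only on $p'$ and $R$.*

**Lemma 10 (differences).** *For $j\le L$, one can compute in quasi-polynomial time a list $\mathcal D_j$ containing a point within $R^22^{-j}$ of every $v$ with $P(B(v,R2^{-j}))\ge\eta^2$.*

**Algorithm.** Reduce the dimension and set $S_1=\{0\}$. For $j=1,\dots,L$, do the following.

1. Divide the responses by $\Theta$ and apply Proposition 5 with $I=7L$ and the features of $S_1,\dots,S_j$. In the original units, compute $\widehat U_t$ on a grid of mesh $2^{-3L}$ in $[-\Theta,\Theta]$. Interpolate linearly, and extend with slope $0$ on the left and slope $1$ on the right. If $j=L$, return $\widehat U$.
2. For each $t\in\mathcal T$, compute
$$\widehat f(x)=\int4^{j+1}\psi''\big(2^{j+1}(t-\tau)\big)\widehat U_\tau(x)\,d\tau,$$
which is a finite sum, and clip it at $\pm\|\psi\|_\infty$. Apply Lemma 9 to $Z=(\widehat f/\|\psi\|_\infty)^{s-1}$, from every center $lb$ with $b\in S_j$ and integer $2^j\le|l|\le2^{j+2}$. For each output $\theta$, put $\theta/l$ in a list $\mathcal A_j$.
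3. Let $S_{j+1}$ be the projection of $\mathcal A_j+\mathcal D_j$ onto the unit ball.

The predicted distribution function is a difference quotient of the final $\widehat U$; see Appendix C.

### 4.3. Application to heavy-tailed covariates

**Corollary 11.** *Fix an integer $k\ge3$. Let $x=(1,z/\varrho)$, where $z\sim N(0,\mathrm{Id}_p)$ and $\varrho\sim\chi_k$ are independent. Assume D1–D2. For every joint law $Q$ of intercept and slopes on the unit ball, a randomized predictor with $\mathbb EW_2^2\le\varepsilon^2$ can be computed, with probability $0.8$, in time $p^{C_k}\exp(C_k\log^C(1/\varepsilon))$.*

For $k=3$, this design has the same mean and covariance as the one in Theorem 2, and the class of laws $Q$ is the same.

## Appendix A. Hardness of Wasserstein least squares

### Proof of Theorem 2

Call a quantity *negligible* if it is $O(e^{-c'p})$ for an absolute $c'>0$. We take $c<c'$. Fix $\theta$ with $|\theta|=\sqrt{8\pi p}$. Let $\varphi$ be the standard normal density, and set
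$$\Omega=p^3,\qquad W=1_{[-p,p]}*\varphi,\qquad b_u=\frac{\theta}{\Omega+u}\quad(|u|\le p).$$
Then $|b_u|\le p^{-2}$.

**Step 1: the coefficient law.** Let $v_0,\dots,v_p$ be the Chebyshev extremal points of $[1/(2p^2),1/2]$. Let $\lambda_k$ be the Lagrange weights for evaluation at zero, so that $\sum_k\lambda_kF(v_k)=F(0)$ for every polynomial $F$ of degree at most $p$. Their signs alternate, so $\sum_k|\lambda_k|$ is the value of the $p$th Chebyshev polynomial at $(p^2+1)/(p^2-1)$. Thus
$$1\le\sum_k|\lambda_k|=\tfrac12\Big[\big(\tfrac{p+1}{p-1}\big)^p+\big(\tfrac{p-1}{p+1}\big)^p\Big]\le5.$$

Put $W_k=1_{[-p,p]}*N(0,1-v_k)$. Define the following signed measures on pairs consisting of an intercept $a$ and a slope vector:
$$\begin{aligned}
\Lambda^0&=\int_{-p}^p\big[W(a)\,da\otimes\delta_{b_u}\big]\varphi(u)\,du,\\
\Lambda^1&=\int_{-p}^p\big[W(a)\cos((\Omega+u)a)\,da\otimes\delta_{b_u}\big]\varphi(u)\,du,\\
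\Lambda^2&=\sum_k\lambda_k\int_{-p}^p\big[W_k(a)\,da\otimes N(b_u,\tfrac{v_k}p\mathrm{Id})\big]\varphi(u)\,du,\\
\Lambda^3&=5\sum_k|\lambda_k|\,W_k(a)\,da\otimes N\big(0,(1+\tfrac1p)\tfrac{v_k}p\mathrm{Id}\big).
\end{aligned}$$
Clearly $\Lambda^0+\Lambda^1\ge0$. The ratio of the $k$th Gaussian density in $\Lambda^2$ to the one in $\Lambda^3$ is at most
$$(1+1/p)^{p/2}\exp\big(p^2|b_u|^2/(2v_k)\big)\le e^{3/2}<5.$$
Hence $\Lambda^3\ge\Lambda^2$, and
$$\Lambda=\Lambda^0+\Lambda^1-\Lambda^2+\Lambda^3+e^{-a^2/2}da\otimes\delta_0$$
is nonnegative. Its mass outside the ball of radius $2p$ is negligible. Obtain $Q$ by restricting $\Lambda$ to that ball, normalizing, and shrinking by the factor $2p$.

**Step 2: its projections.** Except with negligible probability, $\Delta=|z|^2/p-1$ lies in $[-1/4,1/4]$, and then $|\theta^\top z|\le6p$. Fix such a $z$.

The $k$th bracket in $\Lambda^2$ projects to $1_{[-p,p]}*N(b_u^\top z,1+v_k\Delta)$. The bracket in $\Lambda^0$ projects to the same expression with $v_k$ replaced by $0$. The density of $N(0,1+w)$ is a bounded analytic $L^1$-valued function on the complex disc $|w|\le1/2$. On $|w|\le1/8$, its Taylor polynomial of degree $p$ therefore has error $O(4^{-p})$. By the choice of the $\lambda_k$, the measure $\Lambda^0_x-\Lambda^2_x$ is negligible in total variation.

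The density of $\Lambda^1_x$ is $\mathrm{Re}\,[e^{i(\Omega y-\theta^\top z)}J(y)]$, where
$$J(y)=\int_{-p}^pe^{iuy}\,W\Big(y-\frac{\theta^\top z}{\Omega+u}\Big)\varphi(u)\,du.$$
We estimate $J$ in three ranges.

- If $|y|\le p/2$, the factor $W$ equals $1-O(e^{-cp^2})$. So $J(y)=e^{-y^2/2}+O(e^{-cp^2})$.
- If $|y|\ge2p$, then $|J(y)|\le e^{-cy^2}$.
- In the remaining range, move the contour to $\mathrm{Im}\,u=\mathrm{sign}(y)$. The function $W$ is entire and bounded by $e^{1/2}$ within distance $1$ of the real axis. So $|J(y)|\le Ce^{-|y|}+Ce^{-p^2/2}$.

Thus $J-e^{-y^2/2}$ is negligible in $L^1$. Define the probability measure
$$\pi_{z,\alpha}\ \propto\ \Lambda^3_x+e^{-y^2/2}\big(1+\cos(\Omega y-\alpha)\big)\,dy.$$
We have shown that $Q_x$, dilated by $2p$, is within negligible total variation of $\pi_{z,\theta^\top z}$.

The family $\pi_{z,\alpha}$ does not involve $\theta$, and it can be sampled by rejection. It is $C$-Lipschitz in $\alpha$ for total variation. Moreover,
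$$\int e^{i\Omega y}d\pi_{z,\alpha}=\kappa e^{i\alpha}+O(e^{-p}),\qquad\kappa=\frac{\sqrt{\pi/2}}{10p\sum_k|\lambda_k|+\sqrt{2\pi}}\ge\frac1{50p}.\tag{5}$$

**Step 3: the reduction.** Take CLWE samples $(z_i,\alpha_i)$ for $0\le i\le n$. For each $i\ge1$, draw $m$ responses from $\pi_{z_i,\alpha_i}$ and divide them by $2p$. Run the estimator, and accept if
$$\Big|\kappa^{-1}\int e^{2ip\Omega y}\,d\widehat\mu_{(1,z_0)}(y)-e^{i\alpha_0}\Big|\le0.1.$$

Under the null, $\alpha_0$ is uniform and independent of the integral, so we accept with probability at most $0.1$.

Under the alternative, $nm\le\mathsf T$. The simulated data are therefore within total variation $C\mathsf T(\tau+e^{-c'p})=o(1)$ of data from $Q$. The test function $\kappa^{-1}e^{2ip\Omega y}$ is $100p^5$-Lipschitz. By (5), the assumed accuracy and Markov's inequality, we accept with probability at least $2/3-o(1)$. ∎

### Proof of Corollary 3

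For part 1, take $\varepsilon=p^{-6}$. Then $\tau=1/(p\mathsf T)$ is inverse polynomial, and the cited theorem applies.

For part 2, apply Theorem 2 in dimension $p_0=\lfloor\varepsilon^{-1/6}\rfloor$, appending independent Gaussian covariates with zero coefficients. A running time below $\exp(p_0^{a/2})$ would contradict the assumption.

For part 3, note that $Q_x$ is supported in $[-|x|,|x|]$. Without deformations, this gives $\mathbb E\widehat G(Q)\le Cp/\sqrt m$. A $\delta$-minimizer $\widehat Q$ has in-sample $W_1$ error at most $2\widehat G(Q)^{1/2}+\delta^{1/2}$. Take $A,n,m,1/\delta$ to be suitable powers of $p$. Lemma 1 then gives the accuracy required in Theorem 2. ∎

### Proof of Lemma 1

Writing $F$ for distribution functions,
$$W_1(\widehat\mu_x,Q_x)\le\int_{-A}^A|F_{\widehat Q_x}(t)-F_{Q_x}(t)|\,dt+\frac1A\int y^2dQ_x.$$
For fixed $t$, the functions $x\mapsto F_{Q'_x}(t)$ are averages of indicators of halfspaces. As $Q'$ varies, their Rademacher complexity is therefore $O(\sqrt{p/n})$. Apply symmetrization and contraction, and integrate over $t$. ∎

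## Appendix B. Regression via Legendre duality

### Proof of Proposition 5

Fix $t$, and define
$$\ell_\nu(u)=\sup_{|h|\le2}\,[uh-U_\nu(t+h)].$$
For $u\in[0,1]$ this equals $\int_0^u(q_\nu-t)$. It continues with slope $-2$ on the left and slope $2$ on the right. Thus $\ell_\nu$ is affine in $q_\nu$, and
$$\ell(u):=\mathbb E[\ell_\nu(u)\mid x]=\sup_{|h|\le2}\,[uh-\bar U_{t+h}].$$
This convex function has minimum $-\bar U_t$, attained at $u=F_{\bar\nu_x}(t)$.

**Step 1: the procedure.** Put $\zeta=N^{-s^2}$. We maintain a function $G(x)\in[0,1]$, initially zero, and alternate two operations.

*Calibration.* Start with $\widehat U=0$. Let $\Phi$ be the vector of all monomials of degree at most $2s$ in $\phi_1,\dots,\phi_N,\widehat U/2$. Its length is $N'=N^{O(s)}$. Estimate the correlations $\mathbb E\Phi_k(\widehat U+\ell(G))$ to accuracy $\zeta/4$. Either we certify that
$$|\mathbb E\Phi_k(\widehat U+\ell(G))|\le\zeta\quad\text{for all }k,\tag{6}$$
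or we find a correlation of magnitude at least $\zeta/2$. In the latter case, move $\widehat U$ by $\mp\zeta\Phi_k/2$, clip it to $[-2,2]$, update $\Phi$, and repeat. Each move lowers $\mathbb E(\widehat U+\ell(G))^2$ by at least $\zeta^2/4$. So (6) is reached after $O(\zeta^{-2})$ moves.

*Improvement.* Consider functions $w=\Phi^\top A\Phi$ and $f=c^\top\Phi$, with $A\succeq0$, $\mathrm{tr}A\le1/N'$ and $|c|\le1$. Then $0\le w\le1$. Put
$$\Psi(w,f)=\mathbb E\big[w\ell(G)-w\ell(f/w)\big],\qquad w\ell(f/w):=\sup_{|h|\le2}\,[fh-w\bar U_{t+h}].$$
Replacing $\ell$ by $\ell_\nu$ gives an unbiased sample objective that is concave and $O(N')$-Lipschitz in $(A,c)$. Projected stochastic subgradient ascent therefore either certifies that
$$\sup\Psi\le\zeta,\tag{7}$$
or finds a pair with $\Psi\ge\zeta/2$. In the first case, return $\widehat U$. In the second, replace $G$ by $(1-w)G+f$, clipped to $[0,1]$, and calibrate again. By convexity, this lowers $\mathbb E\ell(G)$ by at least $\zeta/2$.

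The procedure thus stops after $O(1/\zeta)$ improvements, with both (6) and (7) in force. Functions are stored as sequences of updates, which gives the stated cost. The remaining steps are part of the analysis only.

**Step 2: an approximate minimizer of $\ell$.** Let $\mathcal H=\{2^{-k}:-1\le k\le I\}$, and put
$$e=\max_{h\in\{0\}\cup\pm\mathcal H}|V_{t+h}-\bar U_{t+h}|,\qquad M(u)=\max_{h\in\pm\mathcal H}\,[uh+V_t-V_{t+h}].$$
Then $\|e\|_s\le2\mathcal E$ and $M(F_{\bar\nu_x}(t))\le2e$.

The function $r(h)=uh+\bar U_t-\bar U_{t+h}$ is concave and vanishes at $0$. On $\pm\mathcal H$ it is at most $M(u)+2e$. By concavity, it is at most $2(M(u)+2e)_+$ whenever $2^{-I}\le|h|\le2$. For smaller $|h|$ it is at most $2^{-I}(|u|+1)$. Taking $h=\pm2$ shows that $|u|\le1+\frac12(M(u)+2e)_+$. Altogether,
$$\ell(u)+\bar U_t\le3(M(u)+2e)_++2^{1-I}.\tag{8}$$

For $a=(h,h')\in\mathcal H^2$, the lines of slopes $h$ and $-h'$ in the definition of $M$ cross at the point
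$$u_a=\frac{V_{t+h}-V_{t-h'}}{h+h'},\qquad\text{at height}\qquad v_a=V_t-\frac{h'V_{t+h}+hV_{t-h'}}{h+h'}.$$
At the minimizer of $M$, lines with slopes of both signs are active. Hence $\min M=\max_av_a$. Call $a$ *good* if $v_a\ge\max_bv_b-2^{-2I}$. All slopes have magnitude at least $2^{-I}$, so for good $a$ the point $u_a$ is within $2^{-I}$ of the minimizer. Since $M$ is $2$-Lipschitz, (8) gives
$$\ell(u_a)+\bar U_t\le C(e+2^{-I})\qquad\text{for good }a.\tag{9}$$

**Step 3: selecting a good pair by polynomials.** Define
$$\mathsf N(y)=\prod_{k=-5}^{2I}(y+2^{-k})^{2I^2},\qquad S(y)=\mathsf N(y)+\mathsf N(-y).$$
For $y\ge0$ we have $\mathsf N(-y)\le\mathsf N(y)$. If $2^{-2I}\le y\le32$, the factor with $2^{-k}\le y\le2^{1-k}$ improves this to $\mathsf N(-y)\le9^{-I^2}\mathsf N(y)$. Also, $|\log S|\le CI^4$ on $[-32,32]$. Put
$$w_a=\prod_{b\ne a}\mathsf N(v_a-v_b)\prod_{\{b,b'\}\not\ni a}S(v_b-v_{b'}),\qquad w_0=\sum_aw_a.$$
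Each $w_a$ is a sum of squares, of degree $O(I^7)$ in the functions $V_{t+h}$.

Let $X=\max_{h\in\{0\}\cup\pm\mathcal H}|V_{t+h}|$ and $\mathcal G=\{X\le10\}$. Dividing $w_a$ by the product of $S(v_b-v_{b'})$ over all pairs leaves $\prod_{b\ne a}(\mathsf N/S)(v_a-v_b)$. On $\mathcal G$, this ratio is at least $2^{-(I+2)^2}$ if $a$ maximizes $v_a$, and at most $9^{-I^2}$ if $a$ is not good. Moreover, $|u_a|\le10\cdot2^I$ on $\mathcal G$. By (9), on $\mathcal G$,
$$\sum_aw_a\big(\ell(u_a)+\bar U_t\big)\le Cw_0(e+2^{-I}),\qquad|\log w_0|\le CI^8.\tag{10}$$

**Step 4: the error.** Put $D=\widehat U-V_t$ and $Z_\pm=\mathsf N(\pm D)D^s$. After division by $N^{O(s)}$, each pair $(w_aZ_\pm,\,w_aZ_\pm u_a)$ is admissible in (7). Also, $w_0Z_\pm$ is a combination of the entries of $\Phi$ with total coefficient size $N^{O(s)}$. Use (6), (7) and $\ell(G)\ge-\bar U_t$. Up to errors $N^{O(s)}\zeta$, we obtain
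$$0\le\mathbb E\,w_0Z_\pm(\bar U_t-\widehat U)\le\mathbb E\,Z_\pm\sum_aw_a\big(\ell(u_a)+\bar U_t\big).$$

Outside $\mathcal G$, these integrands are bounded by $2^{O(s)}X^{2s}$. The moment assumption gives
$$\mathbb E\,X^{2s}1_{\mathcal G^c}\le10^{2s}\,\mathbb E(X/10)^{s^2}\le2^{O(s)-s^2}.\tag{11}$$
Combining these bounds with (10),
$$|\mathbb E\,1_{\mathcal G}w_0Z_\pm D|\le C\,\mathbb E\,1_{\mathcal G}w_0Z_\pm(e+2^{-I})+2^{-s^2/2}.$$

On $\mathcal G$ we have $|D|\le12$, and hence $(\mathsf N(D)-\mathsf N(-D))D\ge\frac12S(D)(|D|-2^{-2I})$. Put $\omega=1_{\mathcal G}w_0S(D)$ and $\tilde e=C(e+2^{-I})$. The two bounds for $Z_\pm$ now give
$$\mathbb E\,\omega|D|^{s+1}\le\mathbb E\,\omega|D|^s\tilde e+4\cdot2^{-s^2/2}.$$
Use $|D|^s\tilde e\le\frac12|D|^{s+1}+2^s\tilde e^{\,s+1}$. On $\mathcal G$ we have $\tilde e\le C$, and $2^{-s}\le\omega\le2^s$ because $s\ge I^9$. Therefore
$$\mathbb E\,1_{\mathcal G}|D|^{s+1}\le C^s(\mathcal E+2^{-I})^s.$$
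Since $(\mathcal E+2^{-I})^{-1/(s+1)}\le2$, it follows that $\|1_{\mathcal G}D\|_s\le C(\mathcal E+2^{-I})$. By (11), $\|1_{\mathcal G^c}D\|_s\le2^{-I}$. The triangle inequality completes the proof. ∎

## Appendix C. Analysis of the algorithm

We use one estimate repeatedly. For $i\ge j$, let $f_i^{\rm light}$ be the part of $f_i$ contributed by points that are not $j$-heavy. Its frequencies satisfy $|\xi|\ge2^{j-1}$, and for such $\xi$,
$$\mathbb E\Big|\int_{\rm light}e^{i\xi\beta^\top x}dQ\Big|^2=\iint_{\rm light}e^{-\xi^2|\beta-\beta'|^2/2}\,dQ\,dQ\le\eta+e^{-R^2/8}\le2\eta.$$
Fourier inversion and boundedness of $\psi$ give
$$\|f_i^{\rm light}(\cdot,t)\|_2\le C\sqrt\eta,\qquad\|f_i^{\rm light}(\cdot,t)\|_{s^2}\le Ce^{-s}.\tag{12}$$

### Proof of Theorem 4

Each round multiplies the size of the list $S_j$ by at most a fixed quasi-polynomial factor, and there are $L$ rounds. So all lists, feature families and costs in the reduced problem are quasi-polynomial. We pad the features with zeros so that their number also bounds the coefficient sums in Lemma 8.

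The set $S_1$ is a $1$-cover. Suppose that $S_i$ is an $i$-cover for every $i\le j$. Lemma 8, Proposition 5 and (3) give
$$\sup_{t\in\mathbb R}\|\widehat U_t-U_t\|_s\le C\big(2^{-j}R^{-1}\delta_{j+1}+2^{-3L}\big).\tag{13}$$
To pass from the grid to all $t$, we used that $\bar U_t$ is $1$-Lipschitz in $t$ and has the prescribed slopes outside $[-\Theta,\Theta]$.

**The inductive step.** Suppose that $j<L$ and $\delta_{j+1}\ge2^{1-L}$. We show that $S_{j+1}$ is a $(j+1)$-cover.

By Lemma 7, there is $t\in\mathcal T$ for which $f=f_{j+1}(\cdot,t)$ satisfies $\|f\|_s\ge c\delta_{j+1}$. The filter in step 2 of the algorithm maps $U$ to $f$, and its kernel has $L^1$ norm $C2^j$. Clipping only reduces the error. So (13) yields
$$\|\widehat f-f\|_s\le C\big(\delta_{j+1}/R+2^{-2L}\big)\le\tfrac13\|f\|_s.$$
Since $s$ is even, Hölder's inequality gives
$$\mathbb E\,\widehat f^{\,s-1}f\ge\tfrac12\|\widehat f\|_s^s\ge(c2^{-L})^s.$$
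By (12), points that are not $(j+1)$-heavy contribute at most $C^s\sqrt\eta$ to the left side, which is much smaller. Fourier inversion therefore provides a $(j+1)$-heavy point $\beta$ and a frequency $2^j\le|\xi|\le2^{j+2}$ with
$$|\mathbb EZe^{i\xi\beta^\top x}|\ge(c2^{-L})^s\ge\eta^4.$$

The point $\beta$ is also $j$-heavy, so some $b\in S_j$ lies within $R^32^{-j}$ of it. Let $l$ be the integer nearest to $\xi$. Then $|\xi\beta-lb|\le R^4$. By Lemma 9, $\mathcal A_j$ contains a point within $(R+1)2^{-j}$ of $\beta$.

Now let $\beta'$ be any $(j+1)$-heavy point. Then $P(B(\beta'-\beta,R2^{-j}))\ge\eta^2$. By Lemma 10, $\mathcal D_j$ contains a point within $R^22^{-j}$ of $\beta'-\beta$. Since $R^2+R+1\le R^3/2$, the set $S_{j+1}$ is a $(j+1)$-cover.

**The final fit.** The induction either reaches $j=L$ or stops at a stage where $\delta_{j+1}<2^{1-L}$. In both cases, Lemma 8 gives approximation error $C2^{-L}$ at that stage, since $\delta_{j+1}\le\|\psi\|_\infty$. Features are never discarded. So the final estimate satisfies $\sup_t\|\widehat U_t-U_t\|_s\le C2^{-L}$.

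Put $h=2^{-L/2}$, and divide $[-L,L)$ into intervals $[t,t+h)$. Define a step function by the values $(\widehat U_{t+h}-\widehat U_t)/h$. Its expected $L^1$ distance on $[-L,L]$ from the true distribution function is at most $CLh$. Clipping its values to $[0,1]$ and sorting them does not increase this distance. The result defines a measure $\widehat\mu$ on $[-L,L]$.

We return to the original problem using (3). On $[-L,L]$ we have $W_2^2\le2LW_1$, and clipping $Q_x$ to this interval has expected squared cost at most $Ce^{-L^2/4}$. Hence
$$\mathbb EW_2^2(\widehat\mu,Q_x)\le CL^22^{-L/2}\le\varepsilon^2/100.$$
Finally, freeze the auxiliary Gaussian coordinates at one fresh draw and apply Markov's inequality. ∎

### Proof of Lemma 6

By D2, $v(x)=\mathbb E[Y_1^2\mid x]$ satisfies $\|v\|_r\le Cr$ for all $r\ge1$. Put $\lambda=\eta^{100}$. By D1 and (2),
$$\mathbb EY_1x=\int\beta\,dQ,\qquad\Sigma:=\mathbb E\,\Gamma(xx^\top-\mathrm{Id})=\sqrt{2/\pi}\int\frac{\gamma\gamma^\top}{|\gamma|}\,dP.$$
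Thus $\mathrm{tr}\,\Sigma\le2$ and $\Sigma\succeq\sqrt{2/\pi}\,\mathrm{Cov}(Q)$.

From $p\lambda^{-C}$ units we can estimate the vector to accuracy $\lambda$, and $\Sigma$ to accuracy $\lambda$ in operator norm. For the latter, truncate $\Gamma$ at level $A$. This incurs bias $CA^{-1/3}$ by Hölder's inequality. Then use Bernstein's inequality on a net of the sphere.

Let $\Pi$ project onto the span of the estimated mean and the estimated eigenvectors with eigenvalue above $2\lambda$. Its rank is at most $1+2/\lambda$. Writing $\beta_\perp=\beta-\Pi\beta$, we have $\int\beta_\perp\beta_\perp^\top dQ\preceq5\lambda\,\mathrm{Id}$. Consequently,
$$\iint|\beta_\perp^\top\beta'_\perp|\,dQ\,dQ\le\sqrt{5\lambda}.$$

Let $Q^\circ=\mathbb E[Q_x\mid\Pi x]$, which is the mixture of the laws $N(\beta^\top\Pi x,|\beta_\perp|^2)$. At frequency $\xi$, the mean squared difference between the characteristic functions of $Q_x$ and $Q^\circ$ is
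$$\iint e^{-\xi^2|\Pi(\beta-\beta')|^2/2}\Big(e^{-\xi^2|\beta_\perp-\beta'_\perp|^2/2}-e^{-\xi^2(|\beta_\perp|^2+|\beta'_\perp|^2)/2}\Big)\,dQ\,dQ\le\min\big(1,\xi^2\sqrt{5\lambda}\big).$$
By Plancherel's theorem, $\mathbb E\int|F_{Q_x}-F_{Q^\circ}|^2\le C\lambda^{1/4}$. Use Cauchy–Schwarz on $|t|\le\lambda^{-1/12}$ and second moments outside this interval. This gives $\mathbb EW_1(Q_x,Q^\circ)\le C\lambda^{1/12}$.

Let $Q'$ be the law of $(\Pi\beta,|\beta_\perp|\upsilon)$, where $\upsilon$ is independent and uniform on the unit sphere of $\mathbb R^{\lceil1/\lambda\rceil}$. The same calculation applies to $Q'_{x'}$, with the same $Q^\circ$. This proves the first bound in (3). The second follows from (2), because $\mu\mapsto\iint|y-y'|\,d\mu\,d\mu$ is $2$-Lipschitz for $W_1$.

For the third, D1 gives $\mathbb E[q_{T_\#Q_x}\mid x]=q_{Q_x}$. Hence
$$|\bar U_t-U_t|\le W_1(\bar\nu_{x'},Q'_{x'})\le\mathbb E[W_1(\nu,T_\#Q_x)\mid x']+\mathbb E[W_1(Q_x,Q'_{x'})\mid x'].$$
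For a law with second moment $V$, sampling $m$ points incurs expected $W_1$ error at most
$$\int\min(m^{-1/2},2V/t^2)\,dt\le C\sqrt V\,m^{-1/4}.$$
Clipping adds at most $V/\Theta$. So the first conditional expectation has $L^s$ norm at most $Cs2^{-4L}$. The second has $L^1$ norm at most $\eta^8$ and $L^{2s}$ norm at most $C\sqrt s$. By interpolation, its $L^s$ norm is at most $C\sqrt s\,\eta^{4/s}$. ∎

### Proof of Lemma 7

Define $\Delta_j$ by $\Delta_j^s=2^j\,\mathbb E\int f_j(x,t)^s\,dt$. Fourier inversion gives
$$\Delta_j^s=(2\pi)^{1-s}\int_{\xi_1+\dots+\xi_s=0}\prod_k\widehat\psi(\xi_k)\int\exp\Big(-\tfrac124^j\Big|\sum_k\xi_k\beta_k\Big|^2\Big)\,dQ^{\otimes s}\,d\xi_1\cdots d\xi_{s-1}.$$
Since $\widehat\psi\ge0$, the sequence $\Delta_j$ is nonincreasing.

The function $f_i(x,\cdot)$ has spectrum in $[-2^{i+1},2^{i+1}]$. It therefore equals its convolution with $2^i\vartheta(2^i\cdot)$, for a fixed Schwartz function $\vartheta$. Hölder's inequality gives $\|f_i(\cdot,t)\|_s\le C\Delta_i$. Hence $\delta_j\le C\Delta_j$.

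It remains to bound $\Delta_j$. The function $f_j$ is $C2^j$-Lipschitz in $t$, and the decay of $\psi$ gives $\|f_j(\cdot,t)\|_s\le Cs/t^2$. Split the integral at $|t|=2^L$. Since $2^{L/s}\le2$,
$$\Delta_j\le C\max_{t\in\mathcal T}\|f_j(\cdot,t)\|_s+Cs2^{-2L}.$$
This proves the lemma. ∎

### Proof of Lemma 8

Put $J=j+\lfloor\log_2R\rfloor$, and let $U_t^J$ be the expansion (4) truncated after band $J$. Then
$$\|U_t-U_t^J\|_s\le2^{-J}\delta_{j+1},\qquad\|U_t^J\|_{2s^2}\le|t|+Cs\le4\Theta.$$
It suffices to approximate $U_t^J$ within $Ce^{-s}$ in $L^{s^2}$.

Consider a band $i\le J$, and put $i'=\min(i,j)$. By (12), we may discard the points that are not $i'$-heavy. What remains is an average of functions $e^{i\xi\beta^\top x}$, against a complex measure of bounded total variation, with $|\xi|\le2^{i+1}$ and $\beta$ an $i'$-heavy point.

Let $l$ be the integer nearest to $\xi$, and $b$ the point of $S_{i'}$ nearest to $\beta$. Then $z=\xi\beta-lb$ has norm at most $3R^4$. Replace $e^{iz^\top x}$ by its Taylor polynomial of degree $k-1$, with $k=R^{10}$. The error in $L^{s^2}$ is at most
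$$\frac{(3R^4s\sqrt k)^k}{k!}\le(3e/s)^k.$$
The term involving $\rho$ is handled in the same way, using $|\rho^{(k)}|\le C2^k$. All resulting coefficients are quasi-polynomial.

The features are truncated on an event of probability at most $e^{-R^2/4}$. By Hölder's inequality, this adds at most $4\Theta e^{-s^2/8}$ to the error. ∎

### Proof of Lemma 9

Write $\theta-\theta_0=ru$, with $|u|=1$ and $R\le r\le R^4$. We construct a list containing a point within $0.7r$ of $\theta$. Repeating the construction from every listed point for $O(\log R)$ rounds, and retaining all earlier points, proves the lemma.

Let $A_k$ be the symmetric tensor of order $k$ formed by the normalized Hermite coefficients of $\mathbb E[Z\mid x]e^{i\theta_0^\top x}$. Then $\sum_k\|A_k\|_F^2\le1$, and
$$\mathbb EZe^{i\theta^\top x}=\sum_ki^k\Big(e^{-r^2}\frac{r^{2k}}{k!}\Big)^{1/2}A_k(u,\dots,u).$$
By Cauchy–Schwarz and Poisson tail bounds, the terms with $k\notin[r^2/2,2r^2]$ contribute at most $2e^{-r^2/16}\le\eta^4/2$. So some $k$ in this interval satisfies $|A_k(u,\dots,u)|\ge\eta^4/(4r^2)$.

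Estimate all tensors of order at most $2R^8$ to Frobenius accuracy $\eta^5$. By hypercontractivity, the statistic for an entry of $A_k$ has variance at most $3^k$, so the cost is quasi-polynomial. For the order $k$ just identified, the estimate $A$ satisfies $\|A\|_F\le2$ and $|A(u,\dots,u)|\ge\eta^5$.

Choose a set $\mathcal V$ of $\mathrm{poly}(p')$ vectors whose empirical fourth-moment tensor is within $0.01$ of the Gaussian one in Frobenius norm. Such a set can be found by sampling and checking. The matrix
$$M=\frac1{|\mathcal V|}\sum_{v\in\mathcal V}(u^\top v)^2\,vv^\top$$
is within $0.01$ of $\mathrm{Id}+2uu^\top$. Put $a_i=\langle A,(M^{\otimes i}\otimes\mathrm{Id})A\rangle$. Then $a_0\le4$. Since $M\succeq2.99\,uu^\top$ and $k\ge s^4/2$,
$$a_k\ge2.99^k\eta^{10}>2.5^ka_0.$$
Thus $a_{i+1}>2.5a_i$ for some $i<k$.

For $v_1,\dots,v_i\in\mathcal V$, reshape the contraction $A(v_1,\dots,v_i,\cdot,\dots,\cdot)$ into a matrix $B$ with $p'$ rows, and put $H=\mathrm{Re}\,BB^*$. The numbers $a_i$ and $a_{i+1}$ are combinations of the quantities $\mathrm{tr}H$ and $\mathrm{tr}(MH)$, respectively, with the same nonnegative weights. Hence some tuple satisfies $\mathrm{tr}(MH)>2.5\,\mathrm{tr}H$, and so $u^\top Hu>0.745\,\mathrm{tr}H$.

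A top unit eigenvector $w$ of this $H$ satisfies $|w^\top u|\ge0.8$. One of the points $\theta_0\pm\lceil r\rceil w$ is then within $\sqrt{0.4}\,r+1\le0.7r$ of $\theta$. Enumerating $k$, $i$, the tuple, the sign and $\lceil r\rceil$ gives the required list. ∎

### Proof of Lemma 10

Put $r=R2^{-j}$. The point $0$ covers every $v$ with $|v|\le Rr$. Otherwise, $|v|\le2+r$ forces $r\le1$ and $|v|\le3$.

Let $\sigma(a)=\mathbb E|\xi|\cos(a\xi)$ for a standard normal $\xi$. Two integrations by parts give $a^2\sigma(a)\to-\sqrt{2/\pi}$. So $\sigma(a)\le-1/(2a^2)$ whenever $|a|\ge a_0$, for an absolute $a_0$. Writing $a_\gamma=\theta^\top\gamma/|\gamma|$, we have
$$\mathbb E\,g(x)e^{i\theta^\top x}=\int|\gamma|\,\sigma(a_\gamma)\,e^{-(|\theta|^2-a_\gamma^2)/2}\,dP(\gamma).$$

Let $\theta$ be a positive multiple of $v$ with $R\le|\theta|\le|v|/r$. The points with $|a_\gamma|<a_0$ contribute at most $Ce^{-R^2/2}$ in absolute value. All other points contribute negatively. For $\gamma\in B(v,r)$, we have $|\gamma|\ge r$ and $|\theta|^2-a_\gamma^2\le1$. With (3), this gives
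$$|\mathbb E\,\Gamma e^{i\theta^\top x}|\ge c\eta^2r^3-Ce^{-R^2/2}-\eta^3\ge\eta^3.$$
Thus Lemma 9 applies to every such $\theta$, with $Z=\Gamma/C$.

Consider the points $2^{-k}v/r$, starting from the least $k$ for which the norm is at most $R$. This $k$ is at most $L+2$, and $0$ is within $R$ of the corresponding point. Starting from $\{0\}$, repeatedly double the list and refine it by Lemma 9. Each repetition gives a point within $R$ of the next member of the sequence, ending at $v/r$. Let $\mathcal D_j$ be $r$ times the union of the initial list and the next $L+2$ lists. ∎

### Proof of Corollary 11

Given $x$, draw $\varrho$ from its conditional law $\chi_{k+p}/|x|$, and draw an independent uniform sign $\sigma$. Put
$$x'=\sigma\varrho x,\qquad Y'=\sigma\varrho Y,\qquad T'(y)=\sigma\varrho\,T(\sigma y/\varrho).$$
These data follow (WLR) with the same $Q$. Since $\varrho=|x'_{(1)}|$, they satisfy D1–D2 with $2K$ in place of $K$.

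Let $n$ be the number of units required by Theorem 4. Keep each unit with probability $\min(1,(\varrho_0/\varrho)^{k-1})$, where $\varrho_0=c/n$. This costs a factor $O_k(n^{k-1})$ in the sample size. The retained values of $\varrho$ have density proportional to $\min(\varrho,\varrho_0)^{k-1}e^{-\varrho^2/2}$. So each retained $x'$ is within $O(\varrho_0)$ of a standard Gaussian in total variation. Theorem 4, run with accuracy $\varepsilon'$, therefore succeeds with probability at least $0.8$.

To predict at $x$, draw $\varrho$ and $\sigma$ as above, and rescale $\widehat\mu_{x'}$ by $1/(\sigma\varrho)$. The ratio of the $\chi_k$ and $\chi_1$ densities is $c_k\varrho^{k-1}$. The risk therefore equals
$$c_k\,\mathbb E\big[|x'_{(1)}|^{k-3}\,W_2^2(\widehat\mu_{x'},Q_{x'})\big],$$
where $x'$ is now standard Gaussian. Since $\widehat\mu_{x'}$ is supported in $[-L,L]$, Cauchy–Schwarz bounds this by $C_k\varepsilon'\log(1/\varepsilon')$. It suffices to take $\varepsilon'$ to be a small constant multiple of $\varepsilon^3$. ∎
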